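\documentclass[10pt,english]{smfart}
\usepackage[T1]{fontenc}
\usepackage[francais,english]{babel}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,url,smfthm}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hvol}{\widehat{vol}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Proj}{Proj}
\def\sbullet{{\scriptscriptstyle\bullet}}
\newcommand{\LL}{\overline{\mathscr L}}

\title[Universal bounds for Hilbert--Samuel functions]{Universal upper bounds for the geometric and arithmetic Hilbert--Samuel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\def\smfbyname{}

\begin{abstract}
We bound the Hilbert--Samuel function of a graded linear series, in every degree and every characteristic, by its volume times a polynomial built from its successive minima at a point. Equality characterizes Veronese algebras. The primitive of the same polynomial bounds the arithmetic Hilbert--Samuel function. For nef Hermitian line bundles with big generic fibre this gives, in all dimensions, a bound with the exact leading term whose constants depend only on the dimension. We also find the optimal coefficient of the arithmetic self-intersection number in degree one, and in all degrees when the generic fibre is globally generated.
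\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L$ be a big line bundle on an integral projective variety of dimension $d\geqslant1$. Its Hilbert--Samuel function $h^0(L^{\otimes m})$ is equivalent to $\vol(L)m^d/d!$ as $m$ tends to infinity. One would like to replace this equivalence by an upper bound that holds for every $m$, has the same leading term, and involves as few invariants as possible. For homogeneous coordinate rings, the model is the inequality of Chardin \cite{Chardin}, which refines one of Nesterenko \cite{Nesterenko}: the Hilbert function is at most the degree times $\binom{m+d}{d}$. For semiample $L$ in characteristic zero, Koll\'ar and Matsusaka \cite{KM} give an estimate in terms of $(L^d)$ and $(L^{d-1}\cdot\omega)$, where $\omega$ is the canonical class.

The same problem arises in Arakelov geometry. Let $K$ be a number field of degree $\kappa$. By an \emph{arithmetic variety} we mean a normal scheme $\mathscr X$, projective and flat over $\mathcal O_K$, whose generic fibre is geometrically integral of dimension $d\geqslant1$. Let $\LL$ be a line bundle on $\mathscr X$ with a continuous Hermitian metric invariant under complex conjugation. A global section is \emph{effective} if its sup norm is at most $1$, and $\widehat h^0(\LL)$ is the logarithm of the number of effective sections. The arithmetic volume $\hvol(\LL)$ is the limit of $(d+1)!\,\widehat h^0(\LL{}^{\otimes m})/m^{d+1}$. We call $\LL$ \emph{big} if this volume is positive, and \emph{nef} if its metric is semipositive and its degree on every one-dimensional integral closed subscheme is nonnegative. In the nef case $\hvol(\LL)=\widehat c_1(\LL)^{d+1}$ \cite{Moriwaki}.

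Yuan and Zhang \cite{YZ1} obtained explicit bounds for $\widehat h^0$ on arithmetic surfaces. In higher dimension such bounds were found independently by Chen \cite{Chen} and by Yuan and Zhang \cite{YZ2}, and both involve auxiliary geometry. Chen's error term depends on a tower of fibrations over curves, on the genera of these curves and on asymptotic maximal slopes. The bound of \cite{YZ2} is
\[
\widehat h^0(\LL)\leqslant\Big(\frac1{(d+1)!}+\frac{d\,\varepsilon(\mathscr L_K)}{\mathrm{dvol}(\LL)}\Big)\hvol(\LL)+4R\ln(3R),\qquad R=\kappa\,h^0(\mathscr L_K).
\]
Here $\mathrm{dvol}$ is a derivative of the volume, and $\varepsilon(L)$ is the infimum of $(\lambda+1)^{d-1}(B^d)$ over big base point free $B$ and $\lambda\geqslant0$ with $\lambda B-L$ pseudo-effective. Yuan and Zhang ask whether $\varepsilon(L)$ is bounded in terms of $(L^d)$ and $(L^{d-1}\cdot\omega)$ for nef and big $L$. Our first result shows that the upper bound needs neither $\varepsilon(L)$ nor $\omega$.

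\begin{theo}\label{Thm:universal}
Let $\LL$ be a nef Hermitian line bundle on an arithmetic variety, with $\mathscr L_K$ big. Put $c=d(d+1)/2$. For every $m\geqslant1$,
\[
\widehat h^0(\LL{}^{\otimes m})\leqslant\widehat c_1(\LL)^{d+1}\,\frac{(m+c)^{d+1}}{(d+1)!}+\kappa\ln(3)\,(\mathscr L_K^d)\,\frac{(m+c)^d}{d!}.
\]
\end{theo}

This follows from results that require no nefness. For big line bundles, Chen \cite[\S1]{Chen} raised the possibility of an error term depending only on the volume and on the positive intersection product with $\omega$. We show in Proposition \ref{Pro:example} that no such geometric bound exists, even on surfaces. What can be used instead is a sequence of successive minima.

Let $V_\sbullet$ be a graded linear series on an integral projective variety of dimension $d$ over an algebraically closed field. We always assume that $V_m\neq0$ for large $m$. A smooth closed point $x$ is \emph{admissible} if some $V_a$ generates the $1$-jets at $x$. If $V_\sbullet$ contains an ample divisor, as is assumed in \cite{Chen}, then a general point is admissible. The leading forms at $x$ of the sections define numbers $\epsilon_1\geqslant\dots\geqslant\epsilon_d>0$ (Definition \ref{Def:minima}). For complete series these are the infinitesimal successive minima of Fulger and Lozovanu \cite{FL}, a variant of those of Ambro and Ito \cite{AI}, and $\epsilon_d$ is the moving Seshadri constant. For any sequence $\ell=(\ell_1,\dots,\ell_d)$ of positive numbers, put
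\[
P_\ell(t)=\frac1{d!}\prod_{i=1}^d\Big(t+\frac i{\ell_i}\Big).
\]

\begin{theo}\label{Thm:geometric}
Let $\epsilon$ be the sequence of minima of $V_\sbullet$ at an admissible point. For every $m\geqslant1$,
\[
\dim V_m\leqslant\vol(V_\sbullet)\,P_\epsilon(m).
\]
Equality holds if and only if, for some $q\geqslant1$, the graded algebra $\bigoplus_lV_{ml}$ is isomorphic to $\bigoplus_lH^0(\mathbb P^d,\mathcal O(lq))$.
\end{theo}

If $V_1$ defines a separable generically finite map, then $\epsilon_d\geqslant1$ at a general point, so $\dim V_m\leqslant\vol(V_\sbullet)\binom{m+d}d$. Thus Chardin's inequality holds for series that need not be generated in degree one, or finitely generated at all.

In the arithmetic setting, let $R_m$ be the rank over $\mathbb Z$ of $H^0(\mathscr X,\mathscr L^{\otimes m})$. Write the successive minima of this lattice for the sup norm as $\mathrm e^{-\lambda_1},\dots,\mathrm e^{-\lambda_{R_m}}$, and put $S_m=\sum_i\max(\lambda_i,0)$. We fix an embedding of $K$ in $\mathbb C$ and denote by $(X,L)$ the resulting complex fibre of $(\mathscr X,\mathscr L)$.

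\begin{theo}\label{Thm:arithmetic}
Assume one of the following.
\begin{enumerate}[(a)]
\item $\LL$ is big, and $\epsilon$ is the sequence of minima, at an admissible point, of the graded linear series on $X$ spanned by the effective sections of the $\LL{}^{\otimes m}$.
\item $\LL$ is nef, $L$ is big, and $\epsilon$ is the sequence of minima, at an admissible point, of the complete series of $L$.
\end{enumerate}
Then, for every $m\geqslant1$,
\[
\widehat h^0(\LL{}^{\otimes m})-R_m\ln3\;\leqslant\;S_m\;\leqslant\;\hvol(\LL)\int_0^mP_\epsilon(t)\,\mathrm dt.
\]
\end{theo}

When the degree one part of the series defines a generically finite map, the right-hand side at a general point is at most $\hvol(\LL)\binom{m+d+1}{d+1}$. This is Chardin's expression in the absolute dimension $d+1$. In two cases we determine the best coefficient.

\begin{theo}\label{Thm:sharp}
Let $\LL$ be nef, with $\mathscr L_K$ big. If $m=1$, or if $\mathscr L_K$ is globally generated, then
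\begin{equation}\label{Equ:sharp}
S_m\leqslant\binom{m+d}{d+1}\,\widehat c_1(\LL)^{d+1}.
\end{equation}
The coefficient is optimal for all $d$ and $m$. Moreover, without any assumption on base points,
\[
\widehat h^0(\LL)\leqslant\widehat c_1(\LL)^{d+1}+\kappa\big((\mathscr L_K^d)+d\big)\ln3.
\]
\end{theo}

In the globally generated case the coefficient obtained in \cite{YZ2} is $m^{d+1}/(d+1)!+dm(m+1)^{d-1}$. The last inequality of the theorem is an arithmetic counterpart, in every dimension, of Fujita's inequality $h^0(L)\leqslant(L^d)+d$. For fibrations over a curve, analogues of the case $m=1$ are among the slope inequalities obtained by Xiao's method; see \cite{CTV}. We do not prove \eqref{Equ:sharp} for $m\geqslant2$ in the presence of base points, and we do not claim that $c$ or the term $R_m\ln3$ is optimal.

As in \cite{Chen}, we write $S_m$ as an integral over an $\mathbb R$-filtration. We then replace the induction on the dimension by a single convex body. Chen explains why Okounkov bodies seem unsuitable here: the error in counting lattice points depends on the boundary, and it would have to be controlled along a continuous family of bodies. Two ingredients remove this difficulty.

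First, a suitable Okounkov body contains the simplex with edge lengths $\epsilon_i$. For complete series over $\mathbb C$ this comes from \cite{FL}; we give a direct proof for graded series in any characteristic.

Second, such a simplex controls the boundary. Wang and Xue \cite{WX}, building on work of Freyer and Lucas \cite{FrL}, recently proved the upper bound for the number of lattice points in terms of volume and minima conjectured by Betke, Henk and Wills. We extend their method to sums of concave functions. Applied to the concave transform of Boucksom and Chen \cite{BC}, the extension treats all levels of the filtration at once. The term $R_m\ln R_m$ of the earlier bounds disappears for a separate and simple reason: we pass from $S_m$ to $\widehat h^0$ by an inequality of Tointon \cite{Tointon}.

Section \ref{Sec:lattice} contains the convex geometry, and Section \ref{Sec:minima} relates the minima to Okounkov bodies. Theorem \ref{Thm:geometric} and the counterexample occupy Section \ref{Sec:geometric}. Filtered series are treated in Section \ref{Sec:filtered}. Theorems \ref{Thm:arithmetic} and \ref{Thm:universal} are proved in Section \ref{Sec:arithmetic}, and Theorem \ref{Thm:sharp} in the last section.

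\section{Lattice points and concave functions}\label{Sec:lattice}

Let $e_1,\dots,e_d$ be the standard basis of $\mathbb R^d$, and put $e_0=0$. Fix $\ell_1\geqslant\dots\geqslant\ell_d>0$ and let $\Sigma_\ell=\conv(0,\ell_1e_1,\dots,\ell_de_d)$. For a subset $I=\{i_1<\dots<i_r\}$ of $\{1,\dots,d\}$, let $\mathbb R^I$ be the corresponding coordinate subspace. The \emph{gaps} of $I$ are the numbers $g_s=i_s-i_{s-1}$, with $i_0=0$. Put
\[
w_I=\frac1{g_1\cdots g_r},\qquad\ell^I=\prod_{i\in I}\ell_i.
\]
Empty products equal $1$, and $\vol_0$ is the counting measure. A set $A\subset\mathbb R_+^d$ is \emph{shifted} if $\alpha-\tau(e_j-e_i)\in A$ whenever $\alpha\in A$, $0\leqslant i<j\leqslant d$ and $0\leqslant\tau\leqslant\alpha_j$. The simplex $\Sigma_\ell$ is shifted.

The following lemma is due to Wang and Xue \cite[Propositions 4.2 and 5.1]{WX}. We include a short proof.

\begin{lemm}\label{Lem:WX}
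\begin{enumerate}[(a)]
\item If $A$ is compact and shifted, then
\[
\#(A\cap\mathbb Z^d)\leqslant\sum_Iw_I\vol_{|I|}(A\cap\mathbb R^I).
\]
\item For $0\leqslant r\leqslant d$, one has $\displaystyle\frac1{r!}\sum_{|I|=r}w_I\ell^I\leqslant\sum_{|I|=r}\prod_{i\in I}\frac{\ell_i}i$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Put $y_i(\alpha)=\alpha_i+\dots+\alpha_d$. If $\alpha\in A$, $\beta\in\mathbb R_+^d$ and $y_i(\beta)\leqslant y_i(\alpha)$ for all $i$, then $\beta\in A$. Indeed, subtracting a multiple of $e_j-e_{j-1}$ lowers $y_j$ alone, and we may do this for $j=d,d-1,\dots,1$ in turn. Hence $A$ contains the pairwise disjoint cells
\[
C(\alpha)=\{\beta\in\mathbb R_+^d:\lceil y_i(\beta)\rceil=y_i(\alpha)\text{ for all }i\},\qquad\alpha\in A\cap\mathbb Z^d.
\]
It suffices to prove that $\sum_Iw_I\vol_{|I|}(C(\alpha)\cap\mathbb R^I)=1$. This is clear for $\alpha=0$.

Otherwise let $J=\{j_1<\dots<j_q\}$ be the support of $\alpha$, and put $j_0=0$. Only the sets $I\supset J$ with $\max I=\max J$ contribute. The functions $y_i$, $i\in I$, are unimodular coordinates on $\mathbb R^I$. If $I$ has $r$ elements in the block $]j_{s-1},j_s]$, the corresponding $r$ coordinates range over the decreasing sequences in an interval of length one, a set of volume $1/r!$. The sum over $I$ is therefore a product over the blocks, and a block of length $b$ contributes
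\[
\sum_{r\geqslant1}\frac1{r!}\sum_{g_1+\dots+g_r=b}\frac1{g_1\cdots g_r}.
\]
This is the coefficient of $z^b$ in $\exp(-\ln(1-z))$, which is $1$.

(b) Let $a_r(k)$ and $b_r(k)$ be the contributions to the two sides of the sets with $\max I=k$, where $\max\varnothing=0$. They agree for $r=0$, and $b_r(k)=(\ell_k/k)\sum_{j<k}b_{r-1}(j)$ for $r\geqslant1$.

Fix $r$ and $k$, and regard $W=w_I\ell^I$ as a function of the gap sequence $g$. Exchanging $g_s$ and $g_{s+1}$ changes only the factor $\ell_{i_s}$, which is at least as large when the smaller gap comes first. So $\sum_gg_sW(g)$ is nondecreasing in $s$, and
\[
k\,r!\,a_r(k)=\sum_{s=1}^r\sum_gg_sW(g)\leqslant r\sum_gg_rW(g)=r!\,\ell_k\sum_{j<k}a_{r-1}(j).
\]
Induction on $r$ gives $a_r(k)\leqslant b_r(k)$.
\end{proof}

Part (a) of the next theorem is a form of \cite[Theorem 1.1]{WX}. Part (b) is the extension needed in the arithmetic case.

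\begin{theo}\label{Thm:convex}
Let $\Delta\subset\mathbb R_+^d$ be a compact convex set containing $\Sigma_\ell$, and let $m\geqslant1$ be an integer.
\begin{enumerate}[(a)]
\item One has $\#(m\Delta\cap\mathbb Z^d)\leqslant d!\vol(\Delta)P_\ell(m)$. If equality holds, then $\Delta=\Sigma_\ell$ and $m\ell_1=\dots=m\ell_d$ is an integer.
\item If $G:\Delta\to[0,+\infty[$ is concave and upper semicontinuous, then
\[
m\sum_{\alpha\in m\Delta\cap\mathbb Z^d}G(\alpha/m)\leqslant(d+1)!\Big(\int_\Delta G\Big)\int_0^mP_\ell(t)\,\mathrm dt.
\]
\end{enumerate}
\end{theo}

\begin{proof}
Since $P_{m\ell}(t)=m^{-d}P_\ell(mt)$, replacing $(\Delta,G,\ell)$ by $(m\Delta,mG(\cdot/m),m\ell)$ reduces us to $m=1$. In case (a), put $p=0$ and $B_0=\Delta$. In case (b) we may assume $G\neq0$, and we put $p=1$ and
\[
B_0=\{(\alpha,t):\alpha\in\Delta,\ 0\leqslant t\leqslant G(\alpha)\}.
\]
In both cases $B_0$ is a convex body in $\mathbb R^d\times\mathbb R^p$. For such a body $B$, let $B^t\subset\mathbb R^d$ be its slice at $t\in\mathbb R^p$, and put
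\[
N(B)=\int_{\mathbb R^p}\#(B^t\cap\mathbb Z^d)\,\mathrm dt.
\]
We have to bound $N(B_0)$.

\emph{Reduction to shifted slices.} Choose $\rho$ so that $B_0$ lies in
\[
T=\{\alpha\in\mathbb R_+^d:\alpha_1+\dots+\alpha_d\leqslant\rho\}\times[0,\rho]^p.
\]
Consider the convex bodies $B$ with $\Sigma_\ell\times\{0\}\subset B\subset T$, $\vol(B)=\vol(B_0)$ and $N(B)\geqslant N(B_0)$. By Fatou's lemma $N$ is upper semicontinuous for the Hausdorff distance, so this class is compact by Blaschke's selection theorem. Let $B$ be a member that minimizes $\int_B\sum_kk\alpha_k$.

Fix $0\leqslant i<j\leqslant d$ and put $u=(e_j-e_i,0)$. Each chord of $B$ parallel to $u$ has the form $y+[a(y),b(y)]u$, where $y$ lies in the hyperplane $\alpha_j=0$ and $a(y)\geqslant0$. Replace every such chord by $y+[0,b(y)-a(y)]u$. Since $b-a$ is concave and upper semicontinuous, the result is a convex body $B'$, with the same volume as $B$.

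This operation preserves inclusions and fixes both $\Sigma_\ell\times\{0\}$ and $T$. Moreover, among closed intervals of a given length, one that starts at $0$ contains the most integers. Hence $N(B')\geqslant N(B)$, and $B'$ belongs to our class. The integral being minimized decreases by $(j-i)\int a(y)(b(y)-a(y))\,\mathrm dy$. So $B'$ and $B$ agree up to a null set, and are therefore equal. As this holds for all $i<j$, every slice $B^t$ is shifted.

\emph{The estimate.} Put $B_I=B\cap(\mathbb R^I\times\mathbb R^p)$. Forming successive pyramids over $B_I$ with apexes $(\ell_je_j,0)$, $j\notin I$, gives
\begin{equation}\label{Equ:pyramid}
\vol(B)\geqslant\frac{(|I|+p)!}{(d+p)!}\vol_{|I|+p}(B_I)\prod_{j\notin I}\ell_j.
\end{equation}
Apply Lemma \ref{Lem:WX}(a) to each slice and integrate. Using \eqref{Equ:pyramid} and then Lemma \ref{Lem:WX}(b), we get
\[
N(B)\leqslant\sum_Iw_I\vol_{|I|+p}(B_I)\leqslant\frac{(d+p)!\vol(B)}{\ell_1\cdots\ell_d}\sum_{r=0}^d\frac{r!}{(r+p)!}\sum_{|I|=r}\prod_{i\in I}\frac{\ell_i}i.
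\]
The inner sum is the coefficient of $t^r$ in $\ell_1\cdots\ell_d\,P_\ell(t)$. The right-hand side is thus $d!\vol(B)P_\ell(1)$ if $p=0$, and $(d+1)!\vol(B)\int_0^1P_\ell$ if $p=1$.

\emph{Equality in (a).} Equality in \eqref{Equ:pyramid} for $I=\varnothing$ gives $\Delta=B=\Sigma_\ell$. Equality in Lemma \ref{Lem:WX}(a) means that the cells of the lattice points of $\Sigma_\ell$ cover almost all of each $\Sigma_\ell\cap\mathbb R^I$. For $I=\{1\}$ this shows that $\ell_1$ is an integer. If $d\geqslant2$, take $I=\{1,d\}$. The interior points of this triangle near $\ell_1e_1$ lie in the cell of $(\ell_1-1)e_1+e_d$. That point belongs to $\Sigma_\ell$ only if $\ell_d=\ell_1$.
\end{proof}

\section{Successive minima of a graded linear series}\label{Sec:minima}

Let $X$ be an integral projective variety of dimension $d$ over an algebraically closed field $k$. Let $V_\sbullet$ be a graded linear series of a line bundle $L$, with $V_0=k$, and let $x$ be an admissible point. Fix $a$ such that $V_a$ generates the $1$-jets at $x$. Trivialize $L$ near $x$ and choose local parameters $z_1,\dots,z_d$.

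Let $J_{m,j}\subset k[z_1,\dots,z_d]_j$ be the space of degree $j$ Taylor terms of the sections in $V_m$ that vanish to order at least $j$ at $x$. We view its elements as forms on the tangent space $T_xX$. Then
\[
J=\bigoplus_{m,j}T^mJ_{m,j}\subset k[T,z_1,\dots,z_d]
\]
is a bigraded subalgebra containing $T^a,T^az_1,\dots,T^az_d$.

\begin{defi}\label{Def:minima}
For $1\leqslant i\leqslant d$, the $i$-th \emph{minimum} of $V_\sbullet$ at $x$ is
\[
\epsilon_i=\sup\{j/m:\ j,m\geqslant1,\ \codim Z(J_{m,j})\geqslant i\},
\]
where $Z(J_{m,j})\subset T_xX$ is the common zero locus.
\end{defi}

Nonzero sections of $L^{\otimes m}$ have multiplicity $O(m)$ at $x$, so $+\infty>\epsilon_1\geqslant\dots\geqslant\epsilon_d\geqslant1/a$. If $V_m$ generates the $j$-jets at $x$, then $\epsilon_d\geqslant j/m$. Taking powers of sections shows that the series $\bigoplus_lV_{ml}$ has minima $m\epsilon_i$. Note that \cite{FL} numbers the minima in the opposite order.

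Order the exponents $\alpha\in\mathbb N^d$ by comparing the vectors $(|\alpha|,\alpha_d,\alpha_{d-1},\dots,\alpha_2)$ lexicographically. For a nonzero section $s$, let $\nu(s)$ be the smallest exponent in its Taylor series. This is a valuation, and the nonzero elements of a finite-dimensional space $W$ take exactly $\dim W$ values; we denote this set by $\nu(W)$. The Okounkov body $\Delta(V_\sbullet)$ is the closed convex hull of $\bigcup_{m\geqslant1}\frac1m\nu(V_m)$.

We recall the basic fact of the theory \cite[Proposition 2.1]{LM}, \cite{KK}. If $\Delta(V_\sbullet)$ is bounded and the pairs $(m,\nu(s))$, $0\neq s\in V_m$, generate the group $\mathbb Z^{d+1}$, then
\begin{equation}\label{Equ:okounkov}
\lim_{m\to\infty}\frac{\dim V_m}{m^d}=\vol(\Delta(V_\sbullet)).
\end{equation}
Both conditions hold here. For the second, $\nu(V_a)$ contains $0,e_1,\dots,e_d$, and $V_m\neq0$ for two consecutive values of $m$.

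\begin{prop}\label{Pro:simplex}
If $k$ is uncountable, the local parameters can be chosen so that $\Delta(V_\sbullet)\supset\Sigma_\epsilon$.
\end{prop}

\begin{proof}
Let $W_i\subset T_xX$ be the subspace $z_{i+1}=\dots=z_d=0$. A closed cone of codimension at least $i$ meets a general $i$-dimensional subspace only at the origin. After a very general linear change of parameters, we therefore have $Z(J_{m,j})\cap W_i=\{0\}$ for all $m,j\geqslant1$ and all $i$ with $\codim Z(J_{m,j})\geqslant i$. Fix such a triple. Since $0\in\Delta(V_\sbullet)$, it is enough to show that $(j/m)e_i\in\Delta(V_\sbullet)$.

Let $A\subset k[T,z_1,\dots,z_i]$ be the restriction of $J$ to $W_i$, and put $u=T^mz_i^j$. The forms in $J_{m,j}|_{W_i}$ have no nontrivial common zero. Hence $\bigoplus_NT^{mN}k[z_1,\dots,z_i]_{jN}$ is finite over the subalgebra generated by $T^mJ_{m,j}|_{W_i}$. In particular $u$ satisfies an integral equation over $A$, say of degree $n$.

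Choose a nonzero $f\in J_{m,j}|_{W_i}$ and put $b=T^{aj}f$. Then $b\in A$, since $b$ is a polynomial in $T^az_1,\dots,T^az_i$. Also $bu=(T^mf)(T^az_i)^j\in A$. By the integral equation, $b^nu^N\in A$ for every $N\geqslant0$.

So there is a section $s_N\in V_{ajn+mN}$ whose leading form restricts to $f^nz_i^{jN}$ on $W_i$. In a given degree, our order puts the monomials in $z_1,\dots,z_i$ before all the others. Thus $\nu(s_N)=n\nu(f)+jNe_i$. Divide by $ajn+mN$ and let $N$ tend to infinity.
\end{proof}

\section{Upper bound for the geometric Hilbert--Samuel function}\label{Sec:geometric}

\begin{proof}[Proof of Theorem \ref{Thm:geometric}]
The dimensions of the spaces $J_{m,j}$, the volume and the minima are unchanged by extension of $k$. We may therefore use Proposition \ref{Pro:simplex}. Put $\Delta=\Delta(V_\sbullet)$. Since $\nu(V_m)\subset m\Delta\cap\mathbb Z^d$, the inequality follows from Theorem \ref{Thm:convex}(a) and \eqref{Equ:okounkov}.

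To study equality, replace $V_\sbullet$ by $\bigoplus_lV_{ml}$, so that $m=1$. Suppose that equality holds. By Theorem \ref{Thm:convex}(a), $\Delta$ is the standard simplex dilated by an integer $q$, and $\nu(V_1)=\Delta\cap\mathbb Z^d$. Taking products gives $\nu(V_l)=l\Delta\cap\mathbb Z^d$ for all $l$. Hence $J_{l,j}$ is the space of all forms of degree $j$ for $j\leqslant lq$, and is zero for $j>lq$. This statement descends to the original field. It says that $J$, graded by the degree in $T$, is the algebra $\bigoplus_lH^0(\mathbb P^d,\mathcal O(lq))$.

Consider the Rees algebra of $V_\sbullet$ for the filtration by order of vanishing at $x$. It is a flat graded $k[\tau]$-algebra, with fibre $J$ at $\tau=0$ and fibre $V_\sbullet$ at every other point. It is generated in degree one because $J$ is. Its $\Proj$ is thus a flat projective family with special fibre $(\mathbb P^d,\mathcal O(q))$. Projective space is rigid under deformation, so $(\Proj V_\sbullet,\mathcal O(1))\cong(\mathbb P^d,\mathcal O(q))$. The domain $V_\sbullet$ embeds in the section algebra of this pair, and the dimensions agree in each degree.

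Conversely, suppose that $V_\sbullet$ is such an algebra. It is then generated by $V_1$, so admissibility implies that the rational map $X\dashrightarrow\Proj V_\sbullet=\mathbb P^d$ has no base point at $x$ and is \'etale there. The spaces $J_{l,j}$ are therefore as above. All the minima equal $q$, the volume is $q^d$, and both sides of the inequality equal $\binom{q+d}d$.
\end{proof}

The minima cannot be replaced by the canonical degree. Recall that on a smooth surface the positive intersection product $\langle L\rangle\cdot\omega$ equals $P\cdot\omega$, where $P$ is the positive part of the Zariski decomposition of $L$.

\begin{prop}\label{Pro:example}
For every integer $N\geqslant1$ there is a big line bundle $L$ on a smooth projective surface such that $\vol(L)=1$, $\langle L\rangle\cdot\omega=0$, and $h^0(L^{\otimes m})\geqslant mN$ for all $m\geqslant1$.
\end{prop}

\begin{proof}
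Let $E$ be an elliptic curve. Blow up $E\times\mathbb P^1$ at $2N^2$ points of $E\times\{0\}$ and at $2N^2$ points of $E\times\{\infty\}$. The strict transforms $C_0$ and $C_\infty$ of these curves are disjoint and have self-intersection $-2N^2$, and $-C_0-C_\infty$ is a canonical divisor. Let $F$ be a general fibre over $E$, and put
\[
L=\mathcal O(NF+C_0+C_\infty),\qquad P=NF+\frac1{2N}(C_0+C_\infty).
\]
Then $P\cdot C_0=P\cdot C_\infty=0$ and $P\cdot F=1/N$. So $P$ is nef and is the positive part of $L$. It satisfies $P^2=1$ and $P\cdot\omega=0$. Finally $h^0(L^{\otimes m})\geqslant h^0(mNF)=mN$.
\end{proof}

\section{Filtered linear series}\label{Sec:filtered}

Let $V_\sbullet$ be a graded linear series. In this section $\nu$ denotes the smallest exponent in the Taylor series at a smooth point, for any monomial order such that the two conditions preceding \eqref{Equ:okounkov} hold. Put $\Delta=\Delta(V_\sbullet)$.

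Suppose that each $V_m$ carries a decreasing $\mathbb R$-filtration $\mathcal F$, with $\mathcal F^tV_m=V_m$ for $t$ sufficiently negative, and that
\[
(\mathcal F^sV_m)(\mathcal F^tV_n)\subset\mathcal F^{s+t}V_{m+n}.
\]
Put $V_m^t=\mathcal F^{mt}V_m$ for $m\geqslant1$. We assume that
\[
\mu=\sup\{t:V_m^t\neq0\text{ for some }m\geqslant1\}
\]
is finite. Let $\Delta^t$ be the closed convex hull of $\bigcup_m\frac1m\nu(V^t_m)$. Following Boucksom and Chen \cite{BC}, define
\[
G(\alpha)=\sup\{t:\alpha\in\Delta^t\}\in[-\infty,\mu],\qquad\alpha\in\Delta.
\]
The set $\{G\geqslant t\}=\bigcap_{s<t}\Delta^s$ is closed, so $G$ is upper semicontinuous. Multiplying powers of sections gives $\theta\Delta^s+(1-\theta)\Delta^t\subset\Delta^{\theta s+(1-\theta)t}$ for rational $\theta\in[0,1]$. It follows that $G$ is concave. We write $G_+=\max(G,0)$ and
\[
\sigma_m=\int_0^{+\infty}\dim\mathcal F^tV_m\,\mathrm dt=m\int_0^{+\infty}\dim V_m^t\,\mathrm dt.
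\]
The limit formula below is that of \cite{BC}. We recall its proof, since we use it for several valuations.

\begin{lemm}\label{Lem:transform}
One has
\[
\sigma_m\leqslant m\sum_{\alpha\in\nu(V_m)}G_+(\alpha/m)\qquad\text{and}\qquad\lim_{m\to\infty}\frac{\sigma_m}{m^{d+1}}=\int_\Delta G_+.
\]
\end{lemm}

\begin{proof}
Every $\alpha\in\nu(V_m^t)$ lies in $\nu(V_m)$ and satisfies $G(\alpha/m)\geqslant t$. Counting these points and integrating over $t\geqslant0$ gives the inequality.

Let $t<\mu$, and choose a nonzero $s\in V_b^{t'}$ with $t'>t$. For any homogeneous element $s'$ of $V_\sbullet$, both $s^N$ and $s^Ns'$ belong to $V_\sbullet^t$ when $N$ is large. Hence the values of $V_\sbullet^t$ also generate $\mathbb Z^{d+1}$, and \eqref{Equ:okounkov} applies to $V_\sbullet^t$. By dominated convergence, $\sigma_m/m^{d+1}$ tends to $\int_0^{+\infty}\vol(\Delta^t)\,\mathrm dt$. This equals $\int_\Delta G_+$, because $\{G>t\}\subset\Delta^t\subset\{G\geqslant t\}$.
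\end{proof}

\begin{theo}\label{Thm:filtered}
Let $\ell_1\geqslant\dots\geqslant\ell_d>0$, and suppose that $\Sigma_\ell\subset\{G\geqslant0\}$. Then, for every $m\geqslant1$,
\[
\sigma_m\leqslant(d+1)!\Big(\int_\Delta G_+\Big)\int_0^mP_\ell(t)\,\mathrm dt.
\]
\end{theo}

\begin{proof}
Apply Theorem \ref{Thm:convex}(b) to the restriction of $G$ to the compact convex set $\{G\geqslant0\}$, and use Lemma \ref{Lem:transform}.
\end{proof}

\begin{rema}
The hypothesis concerns only the level $t=0$. This matters, because the minima of $V_\sbullet^t$ may tend to zero as $t$ approaches $\mu$.
\end{rema}

\section{Upper bound for the arithmetic Hilbert--Samuel function}\label{Sec:arithmetic}

We return to the notation of the introduction and assume that $L$ is big. This is automatic when $\LL$ is big. Let $V_\sbullet$ be the complete series of $L$ on the complex variety $X$. Define $\mathcal F^tV_m$ as the complex span of the sections $s\in H^0(\mathscr X,\mathscr L^{\otimes m})$ with $\|s\|_{\sup}\leqslant\mathrm e^{-t}$, the supremum being taken over all of $\mathscr X(\mathbb C)$. This filtration is multiplicative, and $\mu$ is finite by \cite[Lemma 2.6]{BC}. Choose any valuation as in Section \ref{Sec:filtered}.

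\begin{lemm}\label{Lem:arith}
\begin{enumerate}[(a)]
\item One has $\widehat h^0(\LL{}^{\otimes m})-R_m\ln3\leqslant S_m\leqslant\kappa\sigma_m$.
\item One has $\hvol(\LL)=\kappa\,(d+1)!\int_\Delta G_+$.
\item If $\LL$ is nef, then $G\geqslant0$ on $\Delta$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Tointon's theorem \cite{Tointon} is the following. If the successive minima of a symmetric convex body that do not exceed $1$ are $\rho_1\leqslant\dots\leqslant\rho_k$, then the body contains at most $(2+\rho_k)^k/(\rho_1\cdots\rho_k)$ lattice points. This gives the first inequality.

Next, $S_m$ is the integral over $t\geqslant0$ of the dimension of the $\mathbb Q$-span of the sections of norm at most $\mathrm e^{-t}$. This span lies in their $K$-span, whose dimension over $\mathbb Q$ is $\kappa\dim\mathcal F^tV_m$. This gives the second inequality.

(b) Multiplication by the elements of an integral basis of $K$ increases norms by at most a fixed factor $\mathrm e^\gamma$, with $\gamma\geqslant0$. Hence $\kappa\sigma_m\leqslant S_m+\gamma R_m$. Choose linearly independent sections $s_i$ of norms $\mathrm e^{-\lambda_i}$. The combinations $\sum a_is_i$ with integers $|a_i|\leqslant\mathrm e^{\lambda_i}/R_m$ are effective, so $\widehat h^0(\LL{}^{\otimes m})\geqslant S_m-R_m\ln R_m$. Together with (a), this gives
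\[
\widehat h^0(\LL{}^{\otimes m})=\kappa\sigma_m+O(m^d\ln m).
\]
Now apply Lemma \ref{Lem:transform}.

(c) Multiplying the metric by $\mathrm e^{-1}$ preserves nefness and replaces $G$ by $G+1$. It increases $\widehat c_1(\LL)^{d+1}$ by $\kappa(d+1)(L^d)=\kappa(d+1)!\vol(\Delta)$. For nef bundles this intersection number is the arithmetic volume, so (b) gives
\[
\int_\Delta(G+1)_+=\int_\Delta(G_++1).
\]
The first integrand is at most the second, with equality only where $G\geqslant0$. Thus $G\geqslant0$ almost everywhere, and hence everywhere by upper semicontinuity.
\end{proof}

If $\LL$ is big, then $\mu>0$ by (b). Multiplying by powers of one section, as in the proof of Lemma \ref{Lem:transform}, shows that $V_m^0\neq0$ for large $m$ and that a general point is admissible for $V_\sbullet^0$. So the minima in Theorem \ref{Thm:arithmetic}(a) are always defined.

\begin{proof}[Proof of Theorem \ref{Thm:arithmetic}]
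We use the valuation of Section \ref{Sec:minima} at the given point, which is admissible for the complete series in both cases. In case (a), choose the parameters by applying Proposition \ref{Pro:simplex} to $V_\sbullet^0$. Then $\Sigma_\epsilon\subset\Delta^0\subset\{G\geqslant0\}$. In case (b), apply that proposition to $V_\sbullet$. Then $\Sigma_\epsilon\subset\Delta=\{G\geqslant0\}$ by Lemma \ref{Lem:arith}(c). In both cases the result follows from Theorem \ref{Thm:filtered} and Lemma \ref{Lem:arith}(a),(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:universal}]
The line bundle $L$ is nef and big. As $X$ is normal, passing to a resolution does not change its sections. By the theorem of Ein, K\"uchle and Lazarsfeld \cite[Theorem 1]{EKL}, the Seshadri constant of $L$ at a very general point is at least $1/d$. At such a point this constant is the supremum of the ratios $j/m$ for which $H^0(X,L^{\otimes m})$ generates the $j$-jets \cite[\S6]{ELMNP}. Hence $\epsilon_i\geqslant1/d$ for all $i$. The arithmetic-geometric mean inequality then gives, for $t\geqslant0$,
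\[
P_\epsilon(t)\leqslant\frac1{d!}\prod_{i=1}^d(t+di)\leqslant\frac{(t+c)^d}{d!}.
\]
Theorem \ref{Thm:arithmetic}(b) bounds $S_m$ by $\widehat c_1(\LL)^{d+1}(m+c)^{d+1}/(d+1)!$. Theorem \ref{Thm:geometric} bounds $R_m=\kappa\dim V_m$ by $\kappa(L^d)(m+c)^d/d!$. Since $\widehat h^0(\LL{}^{\otimes m})\leqslant S_m+R_m\ln3$, the proof is complete.
\end{proof}

\section{Optimal coefficients in the nef case}\label{Sec:sharp}

We keep the notation of Section \ref{Sec:arithmetic} and assume that $\LL$ is nef. We now use the lexicographic order on $(\alpha_1,\dots,\alpha_d)$, for local parameters that are rational functions on a normal birational model of $X$ carrying $L$. This gives the flag valuations of \cite{LM}. As $L$ is big, the conditions of Section \ref{Sec:filtered} hold \cite[\S\S1.2 and 2.2]{LM}. By Lemmas \ref{Lem:transform} and \ref{Lem:arith}, the function $G$ is nonnegative on $\Delta$, and
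\begin{equation}\label{Equ:nef}
S_m\leqslant\kappa m\sum_{\alpha\in\nu(V_m)}G(\alpha/m),\qquad\widehat c_1(\LL)^{d+1}=\kappa\,(d+1)!\int_\Delta G.
\end{equation}

We need a classical property of Bernstein polynomials.

\begin{lemm}\label{Lem:bernstein}
Let $g$ be a bounded concave function on a simplex of dimension $n$. The mean of $g$ over the $\binom{m+n}n$ points whose barycentric coordinates lie in $\frac1m\mathbb Z$ is at most its mean over the simplex.
\end{lemm}

\begin{proof}
In barycentric coordinates $p=(p_0,\dots,p_n)$, Jensen's inequality for the multinomial law gives $g(p)\geqslant\sum_{|\beta|=m}\frac{m!}{\beta!}p^\beta g(\beta/m)$. Each polynomial $\frac{m!}{\beta!}p^\beta$ has mean $\binom{m+n}n^{-1}$ over the simplex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:sharp}]
\emph{The globally generated case.} We use a complete intersection flag, as in \cite{AKL}. Replacing $X$ by $\Proj V_\sbullet$, we may assume that $L$ is ample and globally generated. By Bertini's theorem, general sections $s_1,\dots,s_{d-1}$ of $L$ cut out a chain of integral subvarieties ending in a smooth curve $C$, of degree $D=(L^d)$. Take a general point $x\in C$ and a section $s_0$ not vanishing at $x$. Complete the functions $z_i=s_i/s_0$, $1\leqslant i<d$, to local parameters.

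Then $\nu(s_i)=e_i$ for $0\leqslant i<d$. For large $n$ the restriction $V_n\to H^0(C,L^{\otimes n})$ is surjective, and the target contains a nonzero section vanishing at $x$ to order at least $nD-g(C)$. So $De_d\in\Delta$. As $\vol(\Delta)=D/d!$, we obtain
\[
\Delta=\conv(0,e_1,\dots,e_{d-1},De_d).
\]
This body is the union of the unimodular simplices $\conv(e_1,\dots,e_{d-1},(j-1)e_d,je_d)$, $1\leqslant j\leqslant D$, whose interiors are disjoint. Apply Lemma \ref{Lem:bernstein} to each of them. Since $G\geqslant0$, points counted more than once do no harm, and
\[
\sum_{\alpha\in m\Delta\cap\mathbb Z^d}G(\alpha/m)\leqslant\binom{m+d}d\,d!\int_\Delta G.
\]
Now \eqref{Equ:sharp} follows from \eqref{Equ:nef} and the identity $\frac m{d+1}\binom{m+d}d=\binom{m+d}{d+1}$.

\emph{The case $m=1$.} We may assume that $X$ is smooth and that $V_1$ contains a nonzero section $s_0$. Among the functions $s/s_0$, $s\in V_1$, choose a maximal algebraically independent family $z_1,\dots,z_n$, where $0\leqslant n\leqslant d$. Complete it to local parameters at a general point $x$. Every $s/s_0$ is algebraic over $\mathbb C(z_1,\dots,z_n)$, so its derivatives with respect to $z_{n+1},\dots,z_d$ vanish. Hence $A=\nu(V_1)$ lies in $\mathbb Z^n\times\{0\}$. It contains $0,e_1,\dots,e_n$, so $Q=\conv(A)$ has dimension $n$.

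Triangulate $Q$ using all the points of $A$ as vertices. There are at least $\#A-n$ simplices of dimension $n$, each of volume at least $1/n!$. Lemma \ref{Lem:bernstein} with $m=1$ gives
\begin{equation}\label{Equ:triangulation}
\sum_{\alpha\in A}G(\alpha)\leqslant(n+1)!\int_QG,\qquad\#A\leqslant n!\vol_n(Q)+n.
\end{equation}

Let $Y$ be the closure of the component through $x$ of the locus $z_1=\dots=z_n=0$. The slice $\Delta'=\Delta\cap(\{0\}\times\mathbb R^{d-n})$ contains the origin and the Okounkov body of the restriction of $V_\sbullet$ to $Y$. Since $x$ is general, $Y$ is not contained in the augmented base locus of $L$. The volume of that body is therefore the restricted volume of $L$ on $Y$ divided by $(d-n)!$ \cite[\S2.4]{LM}. As $L$ is nef, the restricted volume is the positive integer $(L^{d-n}\cdot Y)$ \cite[Corollary 2.17]{ELMNP}. Thus
\[
(d-n)!\vol_{d-n}(\Delta')\geqslant1,
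\]
an inequality which is trivial for $n=d$.

If two compact convex sets $U$ and $U'$ contain the origin and lie in complementary coordinate subspaces of dimensions $a$ and $b$, then
\[
(a+b)!\vol_{a+b}(\conv(U\cup U'))=a!\vol_a(U)\cdot b!\vol_b(U').
\]
Take $U=\{(\alpha,t):\alpha\in Q,\ 0\leqslant t\leqslant G(\alpha)\}$ and $U'=\Delta'\times\{0\}$. Both lie in the convex region between $0$ and the graph of $G$. Therefore
\[
(n+1)!\int_QG\leqslant(d+1)!\int_\Delta G.
\]
With \eqref{Equ:nef} and \eqref{Equ:triangulation} this proves $S_1\leqslant\widehat c_1(\LL)^{d+1}$. Taking instead $U=Q$ and $U'=\Delta'$ gives $n!\vol_n(Q)\leqslant(L^d)$, whence $R_1=\kappa\,\#A\leqslant\kappa((L^d)+d)$. The last inequality of the theorem now follows from Lemma \ref{Lem:arith}(a).

\emph{Optimality.} Let $a_0,\dots,a_d$ be positive numbers. Equip $\mathcal O(1)$ on $\mathbb P^d_{\mathbb Z}$ with the metric $\|s\|(x)=|s(x)|/\max_i\mathrm e^{a_i}|x_i|$. This metric is semipositive and the coordinates are effective sections, so the bundle is nef. The monomial $x^\beta$ has norm $\mathrm e^{-\langle a,\beta\rangle}$. By Cauchy's inequalities, an integral form has norm at least that of each monomial occurring in it. The logarithmic minima in degree $m$ are thus the numbers $\langle a,\beta\rangle$ with $|\beta|=m$, and
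\[
S_m=\binom{m+d}{d+1}(a_0+\dots+a_d).
\]
Letting $m$ tend to infinity shows that $\widehat c_1(\LL)^{d+1}=a_0+\dots+a_d$. Hence \eqref{Equ:sharp} is an equality for every $m$.
\end{proof}

\backmatter
\begin{thebibliography}{99}

\bibitem{AI} {\scshape F.~Ambro \& A.~Ito} -- ``Successive minima of line bundles'', \emph{Adv. Math.} \textbf{365} (2020); arXiv:1901.09341.

\bibitem{AKL} {\scshape D.~Anderson, A.~K\"uronya \& V.~Lozovanu} -- ``Okounkov bodies of finitely generated divisors'', \emph{Int. Math. Res. Not.} (2014), no.~9, p.~2343--2355.

\bibitem{BC} {\scshape S.~Boucksom \& H.~Chen} -- ``Okounkov bodies of filtered linear series'', \emph{Compos. Math.} \textbf{147} (2011), p.~1205--1229.

\bibitem{Chardin} {\scshape M.~Chardin} -- ``Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique'', \emph{Bull. Soc. Math. France} \textbf{117} (1989), p.~305--318.

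\bibitem{Chen} {\scshape H.~Chen} -- ``Majorations explicites des fonctions de Hilbert-Samuel g\'eom\'etrique et arithm\'etique'', 2014, arXiv:1401.7632.

\bibitem{CTV} {\scshape G.~Codogni, L.~Tasin \& F.~Viviani} -- ``Slope inequalities for KSB-stable and K-stable families'', 2021, arXiv:2107.09553.

\bibitem{EKL} {\scshape L.~Ein, O.~K\"uchle \& R.~Lazarsfeld} -- ``Local positivity of ample line bundles'', \emph{J. Differential Geom.} \textbf{42} (1995), p.~193--219.

\bibitem{ELMNP} {\scshape L.~Ein, R.~Lazarsfeld, M.~Musta\c t\u a, M.~Nakamaye \& M.~Popa} -- ``Restricted volumes and base loci of linear series'', \emph{Amer. J. Math.} \textbf{131} (2009), p.~607--651.

\bibitem{FrL} {\scshape A.~Freyer \& E.~Lucas} -- ``Interpolating between volume and lattice point enumerator with successive minima'', \emph{Monatsh. Math.} \textbf{198} (2022), p.~717--740.

\bibitem{FL} {\scshape M.~Fulger \& V.~Lozovanu} -- ``Infinitesimal successive minima, partial jets and convex geometry'', 2025, arXiv:2503.11042.

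\bibitem{KK} {\scshape K.~Kaveh \& A.~Khovanskii} -- ``Newton-Okounkov bodies, semigroups of integral points, graded algebras and intersection theory'', \emph{Ann. of Math.} \textbf{176} (2012), p.~925--978.

\bibitem{KM} {\scshape J.~Koll\'ar \& T.~Matsusaka} -- ``Riemann-Roch type inequalities'', \emph{Amer. J. Math.} \textbf{105} (1983), p.~229--252.

\bibitem{LM} {\scshape R.~Lazarsfeld \& M.~Musta\c t\u a} -- ``Convex bodies associated to linear series'', \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{42} (2009), p.~783--835.

\bibitem{Moriwaki} {\scshape A.~Moriwaki} -- ``Continuity of volumes on arithmetic varieties'', \emph{J. Algebraic Geom.} \textbf{18} (2009), p.~407--457.

\bibitem{Nesterenko} {\scshape Y.~V. Nesterenko} -- ``Estimates for the characteristic function of a prime ideal'', \emph{Math. USSR-Sb.} \textbf{51} (1985), p.~9--32.

\bibitem{Tointon} {\scshape M.~Tointon} -- ``New bounds in the discrete analogue of Minkowski's second theorem'', 2023, arXiv:2303.07384.

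\bibitem{WX} {\scshape J.~Wang \& F.~Xue} -- ``Bounds for lattice points in terms of volume and successive minima'', 2026, arXiv:2610.41125.

\bibitem{YZ1} {\scshape X.~Yuan \& T.~Zhang} -- ``Effective bound of linear series on arithmetic surfaces'', \emph{Duke Math. J.} \textbf{162} (2013), p.~1723--1770.

\bibitem{YZ2} {\scshape X.~Yuan \& T.~Zhang} -- ``Effective bounds of linear series on algebraic varieties and arithmetic varieties'', 2014, arXiv:1401.5772.

\end{thebibliography}

\end{document}
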